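\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\bone}{\mathbf 1}
\newcommand{\uL}{\underline L}
\newcommand{\oL}{\overline L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\numberwithin{equation}{section}

\title[Contagion on arbitrary networks]{Contagion through hitting times on arbitrary networks: classification of the mean-field limits}
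\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider banks that default when their capital is exhausted and pass losses to their neighbors in an undirected network. On the complete graph, the large-population limit solves a McKean--Vlasov equation whose jumps, the \emph{systemic events}, obey the so-called physical condition. We determine what happens when the network is arbitrary, subject only to the degrees tending to infinity, and vanishing external shocks are allowed. The possible mean-field limits are exactly the solutions of the same equation whose jumps satisfy an entropy inequality. In particular, non-physical solutions do occur. For networks with second eigenvalue at most $\lambda$ we find the sharp upper bound on the losses. It is a solution with an explicit jump rule, which interpolates between the physical condition and Maxwell's equal-area rule, and it yields a sharp spectral criterion for the validity of the mean-field prediction. For the supercooled Stefan problem, the possible times of the first systemic event fill an interval. This interval ends at the physical blow-up time, and its left endpoint is determined by an optimal stopping problem.
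\end{abstract}

\maketitle

\section{Introduction}

A bank that fails passes losses to its creditors, and these losses may cause further failures. Nadtochiy and Shkolnikov \cite{NS1} turned this mechanism into a dynamic model. The capital of each of $N$ banks follows a diffusion, a bank defaults when its capital is exhausted, and every default lowers the capital of all other banks at once. As $N\to\infty$, the fraction of defaulted banks is described by a McKean--Vlasov equation, and the jumps of its solution serve as the definition of \emph{systemic events}. The equation alone determines neither the times nor the sizes of the jumps. Following \cite{DIRT}, one adds the \emph{physical} jump condition, which is inherited from the finite system, and discards all other solutions. Physical solutions have since been studied in depth, mostly for linear feedback, where the equation is a formulation of the supercooled Stefan problem. We refer to \cite{HLS} for blow-ups, to \cite{CRS} for minimal solutions, and to \cite{DNS}, \cite{Munoz}, \cite{BH} for regularity and uniqueness.

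\medskip

The purpose of the model is to tell a regulator how close the system is to a systemic event. However, it assumes that each bank is equally exposed to all others, whereas actual networks are far from complete and are only partly known. For smooth interactions this would not matter: on regular graphs with diverging degrees the limit does not depend on the graph (see, e.g., \cite{DGL}). For interactions through hitting times, the available results concern dense networks described by types (\cite{NS2}, \cite{FS}) and locally convergent sparse graphs (\cite{GY}). They leave open what the McKean--Vlasov equation says about a general network with large degrees.

\medskip

The present paper answers this question for undirected networks. Our setting includes every sequence of graphs whose average degree diverges, allows for asymptotically negligible external shocks, and covers the model of \cite{NS1} for all parameters and initial laws. We find that the equation is universal but the physical jump condition is not. Theorem \ref{thm:class} shows that a function is a mean-field limit if and only if it solves the equation and its jumps satisfy an inequality akin to Oleinik's entropy condition for conservation laws. Theorem \ref{thm:env} gives the exact worst case among networks with a given spectral gap, whether or not they have a mean-field limit. Theorem \ref{thm:crit} derives from it the network counterpart of the early-warning indicator of \cite{NS1}. Finally, Theorem \ref{thm:stefan} solves the worst case explicitly for the Stefan problem. There, whenever the first systemic event of the mean-field model occurs at a positive time, some networks have one strictly earlier.

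\medskip

Several of the ideas we use have a history. The closest earlier work is that of P\k{e}ski \cite{Peski}, who, building on Morris \cite{Morris}, studies \emph{static} coordination games with independent thresholds. He shows that the maximizer of an integral of the threshold distribution is an approximate equilibrium on all sufficiently fine networks, and the only one on certain lattices. The case $\lambda=1$ of our Proposition \ref{prop:upper} is close to his first result, and the argument of counting each edge once comes from these papers. Our condition on the weights is of the type used by Basak and Mukherjee \cite{BM} for spin systems. That spatial structure produces Maxwell's rule goes back to Lebowitz and Penrose \cite{LP}, and our chain driven from its boundary is the ``spatial coupling'' of coding theory (see \cite{YJNP}). The optimal stopping problem in Theorem \ref{thm:stefan} is the oxygen consumption problem, proposed as a regularization of the supercooled Stefan problem in \cite{FPHO}. It is also familiar, as is the potential $\Phi$ below, from Root's embedding (see \cite{CW}). The new elements are the classification in continuous time and the dependence on the spectral gap. The main obstacle to the former is that a solution may have infinitely many non-physical jumps, so that the uniqueness theory cited above does not apply. We overcome it with a comparison principle (Proposition \ref{prop:comp}) that needs neither densities nor the Markov property.

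\section{Main results}

We measure the capital of a bank by the fraction of its interbank exposure that it can afford to lose. In the absence of contagion this quantity follows a process $Y$, on which we make the following standing assumption.

\begin{assumption}\label{ass}
$Y=Y_0+M+A$ is a continuous semimartingale with $Y_0\ge0$ and with values in $(-\infty,y_*)$ for some $y_*\in[1,\infty]$. The quadratic variation $\langle M\rangle$ of its local martingale part is strictly increasing, and $\mathrm dA_t\le k(Y_t)\dd\langle M\rangle_t$ for a continuous function $k:(-\infty,y_*)\to[0,\infty)$.
\end{assumption}

The \emph{logarithmic model} of \cite{NS1} is the case $Y=1-e^{-X/C}$, where $X_t=X_0+\alpha t+\sigma B_t$ is the logarithmic asset value and $C>0$. Indeed, $X_t+C\log(1-x)\le0$ if and only if $Y_t\le x$. The \emph{Stefan model} is the case $Y=Y_0+\sigma B$, in which $1/\sigma$ is the strength of the feedback. In both, $\sigma>0$ and $B$ is a standard Brownian motion independent of the initial value.

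\medskip

A \emph{network} consists of a finite set of banks, their sizes $\pi_i>0$ with $\sum_i\pi_i=1$, and exposures $J_{ij}\ge0$ such that
\[
\pi_iJ_{ij}=\pi_jJ_{ji},\qquad r_i:=\sum_jJ_{ij}\le1.
\]
It also comes with external shocks $\xi^i$, which are non-decreasing right-continuous real-valued processes. Let $Y^i$ be independent copies of $Y$. The shocks may depend on them in any way. The losses and the default times satisfy
\begin{equation}\label{eq:system}
\Lambda^i_t=\xi^i_t+\sum_jJ_{ij}\bone_{\{\tau_j\le t\}},\qquad
\tau_i=\inf\{t\ge0:\,Y^i_t\le\Lambda^i_t\}.
\end{equation}
We always resolve the cascades in the minimal way, one bank at a time. Given the set $D$ of banks that have defaulted so far, we wait (possibly for zero time) until some $i\notin D$ satisfies $Y^i_t\le\xi^i_t+\sum_{j\in D}J_{ij}$, and add the smallest such $i$ to $D$. This orders the defaulted banks by a relation $\prec$ for which
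\begin{equation}\label{eq:order}
Y^i_{\tau_i}\le\xi^i_{\tau_i}+\sum_{j\prec i}J_{ij}.
\end{equation}
Thus, no default in the finite system is self-fulfilling. The particle system of \cite{NS1} corresponds to $\pi_i=J_{ij}=1/N$ and $\xi=0$.

\medskip

We study sequences of networks, indexed by an $n$ that is suppressed in the notation. Let $I$ be a bank sampled from $\pi$, independently of everything else. A sequence is called \emph{diversified} if
\begin{equation}\label{eq:div}
\E\sum_jJ_{Ij}^2\to0,\qquad \E\,r_I\to1,\qquad \sup_{t\ge0}|\xi^I_t|\to0\ \text{ in probability}.
\end{equation}
For a graph without isolated vertices one takes $\pi_i$ proportional to $\deg(i)$ and $J_{ij}=\bone_{\{i\sim j\}}/\deg(i)$. Then $r_i=1$, and the first quantity in \eqref{eq:div} is the reciprocal of the average degree.

\medskip

Let $\LL$ be the set of non-decreasing right-continuous functions $\ell:[0,\infty)\to[0,1]$, with the convention $\ell_{0-}=0$. A sequence of networks \emph{converges} to $L\in\LL$ if $\Lambda^I_t\to L_t$ in probability at every continuity point $t>0$ of $L$. For sequences of random variables we write $\zeta\lesssim\zeta'$ if $(\zeta-\zeta')^+\to0$ in probability. For $\ell\in\LL$ and $t,x\ge0$ we put
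\[
\tau(\ell)=\inf\{t\ge0:\,Y_t\le\ell_t\},\quad
(\Gamma\ell)_t=\PP(\tau(\ell)\le t),\quad
G^\ell_t(x)=\PP\big(\tau(\ell)<t\text{ or }Y_t\le x\big).
\]
In words, $G^\ell_t(x)$ is the fraction of banks that would be in default if the loss were raised to $x$ at time $t$.

\begin{definition}
A function $L\in\LL$ is a \emph{solution} if $L=\Gamma L$. A solution is \emph{dissipative} if, for all $t\ge0$,
\begin{equation}\label{eq:diss}
\int_x^{L_t}\big(G^L_t(y)-y\big)\dd y\ge0,\qquad x\in[L_{t-},L_t].
\end{equation}
\end{definition}

In this notation the physical jump condition reads $L_t=\inf\{x\ge0:\,G^L_t(x)<x\}$. It requires $G^L_t(y)\ge y$ throughout a jump, whereas \eqref{eq:diss} asks for this only on average. Our first result identifies all mean-field limits.

\begin{theorem}\label{thm:class}
A function $L\in\LL$ is the limit of a diversified sequence of networks if and only if it is a dissipative solution. In that case the networks can be chosen with banks of equal sizes and deterministic shocks.
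\end{theorem}

For example, let $Y_0\equiv y_0\in(0,1)$. Then $L\equiv1$ is a solution, and it is not physical. It is a limit of diversified networks exactly when $y_0\le1/2$.

\begin{rmk}
The inequality \eqref{eq:diss} reflects the symmetry $\pi_iJ_{ij}=\pi_jJ_{ji}$. Without it, every solution $L$ is a limit. Indeed, arrange the banks in many large layers of equal size, give the first layer the shock $L$, and expose each further layer uniformly to the preceding one. By Lemma \ref{lem:hit} and the law of large numbers, the losses in each layer converge to $L$.
\end{rmk}

A diversified sequence need not converge, since different parts of the network may fare differently. Our next result bounds the losses in all cases. Let $\Pi f=\sum_i\pi_if_i$ be the projection onto the constants in $L^2(\pi)$, and let $\lambda(J)\le1$ be the largest eigenvalue of the self-adjoint operator $J-\Pi$. If all $r_i=1$, this is the positive part of the second largest eigenvalue of $J$. For $\lambda\in(0,1]$, a diversified sequence is of \emph{class $\lambda$} if $\limsup\lambda(J)\le\lambda$. Every diversified sequence is of class $1$. For the distribution function $G$ of a $[0,\infty]$-valued random variable we define
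\begin{equation}\label{eq:rule}
\begin{split}
R_G(x)&=\sup_{y>0}\frac2{y^2}\int_0^y\big(G(x+z)-G(x)\big)\dd z,\\
a_\lambda(G)&=\inf\big\{x\ge0:\ G(x)<x\ \text{ and }\ \lambda R_G(x)\le1\big\}.
\end{split}
\end{equation}
We denote by $\uL$ the smallest solution. It exists and is dissipative (Lemma \ref{lem:min}). It was introduced in \cite{CRS} for the Stefan model and shown there to be physical when $\E Y_0<\infty$. We regard it as the prediction of the mean-field model.

\begin{theorem}\label{thm:env}
For every $\lambda\in(0,1]$ there is a dissipative solution $\oL^\lambda$ with the following properties.
\begin{enumerate}[(a)]
\item Every sequence of class $\lambda$ satisfies $\uL_{t-}\lesssim\Lambda^I_t\lesssim\oL^\lambda_t$ for all $t\ge0$.
\item Some sequence of class $\lambda$, with deterministic shocks that are constant in time, converges to $\oL^\lambda$.
\item The solution $L=\oL^\lambda$ obeys the jump rule $L_t=a_\lambda(G^L_t)$ for all $t\ge0$.
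\end{enumerate}
Moreover, $\oL:=\oL^1$ is the largest dissipative solution, and it satisfies the equal-area rule
\begin{equation}\label{eq:maxwell}
\int_{\oL_{t-}}^{\oL_t}\big(G^{\oL}_t(y)-y\big)\dd y=0,\qquad t>0.
\end{equation}
\end{theorem}

Parts (a) and (b) determine $\oL^\lambda$ uniquely. The total size $\sum_i\pi_i\bone_{\{\tau_i\le t\}}$ of the defaulted banks obeys the bounds in (a) as well, because it differs from $\sum_i\pi_i(\Lambda^i_t-\xi^i_t)$ by at most $1-\E r_I$. Deleting the second condition in \eqref{eq:rule}, which amounts to setting $\lambda=0$, turns (c) into the physical jump condition.

\medskip

We turn to the time of the first systemic event,
\[
t_{sys}(L)=\inf\{t\ge0:\,L_t\ne L_{t-}\}\in[0,\infty].
\]
The following indicator is computed from the mean-field solution $\uL$ alone:
\[
\rho(t,y)=\frac2{y^2}\,\E\Big[\big(y-(Y_t-\uL_t)\big)^+\bone_{\{\tau(\uL)>t\}}\Big],\qquad y>0.
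\]
It is a weighted average of the density of surviving banks within distance $y$ of default.

\begin{theorem}\label{thm:crit}
Let $T<t_{sys}(\uL)$, and suppose that
\begin{equation}\label{eq:subcrit}
\sup_{t\le T,\ 0<y\le\eta}\rho(t,y)<1\quad\text{for some }\eta>0.
\end{equation}
Put $\rho^*=\sup_{t\le T,\,y>0}\rho(t,y)$. If $\lambda\rho^*<1$, then $\oL^\lambda=\uL$ on $[0,T]$, so that every sequence of class $\lambda$ follows $\uL$ up to time $T$. If $\lambda\rho^*>1$, then $\oL^\lambda$ has a jump in $[0,T]$, so that some sequence of class $\lambda$ has a systemic event by time $T$.
\end{theorem}

In the logarithmic model, \eqref{eq:subcrit} holds when the normalized density of \cite{NS1} near the default barrier stays uniformly below $1/C$. This is the condition under which that paper rules out a systemic event. Theorem \ref{thm:crit} shows that on a network it is not enough to watch the banks that are about to default. One must also monitor those at a macroscopic distance from default, with a tolerance set by the second eigenvalue.

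\medskip

In the Stefan model the worst case can be found without solving a fixed-point problem. Let $\varphi(x)=\E(x-Y_0)^+-x^2/2$ and $\psi=\max_\RR\varphi-\varphi$, and define
\[
W(t,x)=\sup_{\vartheta\le t}\,\E\Big[\psi(x+\sigma B_t)\,\bone_{\{\vartheta=t\}}-\frac{\sigma^2}2\,\vartheta\Big],
\]
where the supremum is over the stopping times of $B$ with values in $[0,t]$.

\begin{theorem}\label{thm:stefan}
In the Stefan model, the following hold for every law of $Y_0$.
\begin{enumerate}[(a)]
\item $\oL_t=\max\{x\in\RR:\,W(t,x)=0\}$ for all $t\ge0$.
\item All diversified sequences converge to the same limit if and only if $\uL$ has no jump in $(0,\infty)$.
\item The values of $t_{sys}(L)$, as $L$ ranges over the limits of diversified sequences, form the interval $[t_{sys}(\oL),t_{sys}(\uL)]$. Its endpoints are both finite or both infinite. They are different if $t_{sys}(\uL)$ is a positive jump time of $\uL$.
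\end{enumerate}
\end{theorem}

\begin{rmk}
The upper and lower bounds above apply in particular to unweighted graphs without shocks. The networks that we construct to attain a given limit are weighted and do use shocks, which vanish in the sense of \eqref{eq:div}. We do not determine which dissipative solutions are limits with $\xi\equiv0$. For $\lambda<1$ we identify the largest limit of class $\lambda$, but not the set of all such limits.
\end{rmk}

Section \ref{sec:prelim} collects basic facts about hitting times and introduces the potential of a barrier. Section \ref{sec:static} gives matching upper and lower bounds for a single cascade. These are applied along a time grid in Section \ref{sec:env}, which proves Theorem \ref{thm:env}(a)--(c) and the necessity in Theorem \ref{thm:class}. Section \ref{sec:suff} establishes the comparison principle and completes the proofs of both theorems. Theorems \ref{thm:crit} and \ref{thm:stefan} are proved in Section \ref{sec:first}.

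\section{Hitting times and the potential of a barrier}\label{sec:prelim}

For non-decreasing functions, $\ell^n\to\ell$ means convergence at the continuity points $t>0$ of $\ell$. We write $\tau^i(\ell)$ for the time $\tau(\ell)$ computed from $Y^i$. Two estimates will be used repeatedly. If $\zeta_j$ are independent and $[0,1]$-valued, and $f\ge0$ is any random vector independent of $I$, then
\begin{equation}\label{eq:lln}
\E\big|\big(J(\zeta-\E\zeta)\big)_I\big|^2\le\E\sum_jJ_{Ij}^2,\qquad \E(Jf)_I=\E[r_If_I]\le\E f_I.
\end{equation}
The first is a law of large numbers. The second shows that a negligible set of banks causes negligible losses.

\begin{lemma}\label{lem:hit}
Let $\ell\in\LL$.
\begin{enumerate}[(a)]
\item If $\ell^n\to\ell$ are non-decreasing and $Y^{(n)}\to Y$ locally uniformly almost surely, then $\inf\{t:\,Y^{(n)}_t\le\ell^n_t\}\to\tau(\ell)$ almost surely.
\item If a sequence of networks satisfies $\Lambda^I_t\lesssim\ell_t$ for all $t$, then $\PP(\tau_I\le t<\tau^I(\ell))\to0$ for all $t$.
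\item If it satisfies $\Lambda^I_t\gtrsim\ell_{t-}$ for all $t>0$, then $\PP(\tau^I(\ell)<t<\tau_I)\to0$ for all $t$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $\tau=\tau(\ell)$. On $\{\tau<\infty\}$, the process $M_{\tau+\cdot}-M_\tau$ is a Brownian motion $\widetilde B$ run with a continuous, strictly increasing clock. Since $\liminf_{u\downarrow0}\widetilde B_u/u=-\infty$, Assumption \ref{ass} shows that $Y$ falls below $Y_\tau\le\ell_\tau$ at times arbitrarily close to $\tau$. Hence, almost surely,
\begin{equation}\label{eq:cross}
\text{for every $t>\tau$ there is a rational $s\in(0,t)$ with $Y_s<\ell_{s-}$.}
\end{equation}
As $\liminf\ell^n_s\ge\ell_{s-}$, the upper limit of the times in (a) is at most $\tau$. Conversely, if $Y^{(n)}_{t_n}\le\ell^n_{t_n}$ and $t_n\to t$ along a subsequence, then $Y_t\le\ell_t$ by right-continuity. This proves (a).

For (b), let $\ell^j_s=\ell_{(\lfloor js\rfloor+1)/j}+1/j$. By (a), $\PP(\tau(\ell^j)\le t<\tau(\ell))$ is small for large $j$. For fixed $j$, monotonicity gives $\Lambda^I\le\ell^j$ on $[0,t]$ with probability tending to one. For (c), \eqref{eq:cross} shows that, up to an event of arbitrarily small probability, $\{\tau^I(\ell)<t\}$ is covered by finitely many events $\{Y^I_s<\ell_{s-}-\eta\}$ with $s<t$ and $\eta>0$. On each of them $\tau_I\le s$, outside an event of vanishing probability. \ep

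\begin{lemma}\label{lem:min}
There is a solution $\uL$ such that $\uL\le\ell$ for all $\ell\in\LL$ with $\Gamma\ell\le\ell$. It satisfies $G^{\uL}_t(y)\ge y$ for $y\in(\uL_{t-},\uL_t)$, so it is dissipative. For every diversified sequence, $\Lambda^I_t\gtrsim\uL_{t-}$ for all $t$.
\end{lemma}

\noindent\textbf{Proof.} As in \cite{CRS}, let $\ell^0=0$ and $\ell^{j+1}=\Gamma\ell^j$. Since $\Gamma$ is monotone, these functions increase and stay below every $\ell$ with $\Gamma\ell\le\ell$. The right-continuous version $\uL$ of their limit is a solution by Lemma \ref{lem:hit}(a). For a diversified sequence, Lemma \ref{lem:hit}(c) and \eqref{eq:lln} give $\Lambda^I_t\gtrsim\ell^j_{t-}$ by induction on $j$, and $\ell^j_{t-}\uparrow\uL_{t-}$.

Suppose that $G^{\uL}_t(y)<y$ for some $y\in(\uL_{t-},\uL_t)$. Let $\ell$ equal $\uL$ on $[0,t)$, $y$ on $[t,t+s)$, and $1$ afterwards. On $[t,t+s)$ we have $\Gamma\ell\le\PP(\tau(\uL)<t\text{ or }\min_{[t,t+s]}Y\le y)$, which tends to $G^{\uL}_t(y)$ as $s\downarrow0$. Thus $\Gamma\ell\le\ell$ for small $s$, and $\uL_t\le y$, a contradiction. \ep

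\medskip

The \emph{potential} of $\ell\in\LL$ and its value on the barrier are
\[
\Phi_\ell(t,x)=\E\big(x-Y_{t\wedge\tau(\ell)}\big)^+-\frac{x^2}2,\qquad H_\ell(t)=\Phi_\ell(t,\ell_t),\qquad H_\ell(0-)=0.
\]

\begin{lemma}\label{lem:pot}
Let $\ell\in\LL$.
\begin{enumerate}[(a)]
\item $\Phi_\ell$ is continuous on $[0,\infty)\times\RR$. For $x\ge\ell_{t-}$, its right derivative in $x$ is $G^\ell_t(x)-x$. Moreover, $G^\ell_t(\ell_t)=(\Gamma\ell)_t$.
\item If $x\le\ell_s$, then $\Phi_\ell(\cdot,x)$ is constant on $[s,\infty)$.
\item $H_\ell$ is right-continuous and of finite variation, with $H_\ell(t-)=\Phi_\ell(t,\ell_{t-})$. The non-atomic part of $\mathrm dH_\ell$ is $(\Gamma\ell-\ell)\dd\ell^c$, where $\ell^c$ is the continuous part of $\ell$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Write $\tau=\tau(\ell)$ and $p=\Gamma\ell$. Since $Y_{t\wedge\tau}\ge0$, continuity follows by bounded convergence. The rest of (a) holds because $Y_\tau\le\ell_{t-}$ on $\{\tau<t\}$ and $\{\tau=t\}=\{\tau\ge t,\,Y_t\le\ell_t\}$. For (b), note that $Y_{t\wedge\tau}\ge\ell_s$ on $\{\tau>s\}$ for all $t\ge s$. For (c), we have
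\[
H_\ell(t)=\ell_tp_t-\E\big[Y_\tau\bone_{\{\tau\le t\}}\big]-\ell_t^2/2.
\]
Unless $\tau$ is one of the countably many jump times of $\ell$, we have $Y_\tau=\ell_\tau$. Hence the non-atomic part of the differential of the expectation is $\ell\dd p^c$, and the product rule gives the claim. \ep

\medskip

By (a), the inequality \eqref{eq:diss} says that $\Phi_L(t,x)\le H_L(t)$ for $x\in[L_{t-},L_t]$. In view of (c) and (b), for a dissipative solution $L$ the function $H_L$ is non-decreasing and changes only by jumps, and
\begin{equation}\label{eq:record}
\Phi_L(t,x)\le H_L(t)\quad\text{for all }x\le L_t.
\end{equation}

\section{Size of a single cascade}\label{sec:static}

In this section, $\theta$ is a $[0,\infty]$-valued measurable function of the path $Y$, which plays the role of a default threshold. We denote by $\theta_i$ the same function of $Y^i$ and by $G$ the distribution function of $\theta$. We fix $\lambda\in(0,1]$ and begin with the properties of $a=a_\lambda(G)$. For $c>0$, let $x(c)$ be the smallest maximizer of
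\[
[0,\infty)\ni x\mapsto\lambda\int_0^xG(y)\dd y+cx-\frac{x^2}2.
\]
For $\gamma>0$, define
\begin{equation}\label{eq:cj}
c_0=\gamma,\qquad c_{j+1}=\gamma+(1-\lambda)\,G(x(c_j)).
\end{equation}

\begin{lemma}\label{lem:level}
The function $G$ is continuous at every $x(c)$. Moreover, $G(a)=a$ and $\lim_jx(c_j)\ge a+\gamma$. Finally, $a_1(G)$ is the largest maximizer of $x\mapsto\int_0^x(G(y)-y)\dd y$ on $[0,\infty)$.
\end{lemma}

\noindent\textbf{Proof.} At $x=x(c)$, which is positive, the one-sided derivatives give $\lambda G(x)+c\le x\le\lambda G(x-)+c$. So $G$ is continuous at $x$ and $x=\lambda G(x)+c$. Maximality then yields $\lambda R_G(x)\le1$. Adding the maximality inequalities for two values of $c$ shows that $x(\cdot)$ is non-decreasing. It is left-continuous, because limits of maximizers are maximizers. Hence $c_j$ increases to some $c_\infty$, and $x(c_j)$ increases to $x_\gamma:=x(c_\infty)$. Passing to the limit in \eqref{eq:cj} we get $x_\gamma=G(x_\gamma)+\gamma$. Thus $x_\gamma$ belongs to the set in \eqref{eq:rule}, and $a\le x_\gamma$.

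By right-continuity, $G(a)\le a$ and $\lambda R_G(a)\le1$. Suppose that $G(a)<a$. Take $\gamma<a-G(a)$ and $c'=a-\lambda G(a)$. For $c=c'$, the point $a$ is a maximizer over $[a,\infty)$, so $x(c')\le a$. By induction, $c_j\le c'$ for all $j$. Hence $x_\gamma\le a$ and $x_\gamma\le G(a)+\gamma<a$, a contradiction. Therefore $G(a)=a$, and $x_\gamma\ge G(a)+\gamma=a+\gamma$ for every $\gamma>0$.

Let $\lambda=1$. If $G(x)<x$ and $R_G(x)\le1$, then $\int_x^{x'}(G(y)-y)\dd y<0$ for all $x'>x$. So no maximizer exceeds $a$. On the other hand, every limit point of $x_\gamma=x(\gamma)\ge a$ as $\gamma\downarrow0$ is a maximizer. \ep

\medskip

The next proposition shows that a cascade on a network of class $\lambda$ cannot pass the level $a$.

\begin{proposition}\label{prop:upper}
Consider a sequence of class $\lambda$ and the sets $D=\{i:\,\tau_i\le t\}$, where $t$ may depend on $n$. Suppose that
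\begin{equation}\label{eq:hypU}
\PP\big(I\in D,\ \theta_I>(Y^I_{\tau_I})^++\eta\big)\to0\quad\text{for all }\eta>0.
\end{equation}
Then $\PP(I\in D,\,\theta_I>a)\to0$ and $\Lambda^I_t\lesssim a$.
\end{proposition}

\noindent\textbf{Proof. Step 1.} Fix $x$ with $\gamma:=x-G(x)>0$ and $\lambda R_G(x)\le1$. It suffices to show that $\PP(I\in D,\,\theta_I>x)\to0$. Indeed, the first claim then follows by letting $x$ tend to $a$, and the second follows from the first, \eqref{eq:lln} and $G(a)=a$.

By \eqref{eq:order}, \eqref{eq:div} and \eqref{eq:hypU}, there are $\eta_n\to0$ such that the set
\[
D'=\Big\{i\in D:\ \theta_i>\eta_n+\sum_{j\prec i}J_{ij}\Big\}
\]
satisfies $\PP(I\in D')\to0$. Let $F=\{i\in D\setminus D':\,\theta_i>x\}$, and let $E$ be an initial segment of $F$ in the order $\prec$. For $i\in E$,
\[
\theta_i\le\eta_n+(J\bone_{\{\theta\le x\}})_i+(J\bone_{D'})_i+\sum_{j\in E,\,j\prec i}J_{ij}.
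\]
We multiply by $\pi_i$ and sum over $E$. In the last term each pair of banks appears only once. By the symmetry of $\pi_iJ_{ij}$ and \eqref{eq:lln},
\begin{equation}\label{eq:energy}
\sum_{i\in E}\pi_i(\theta_i-x)+\gamma\,\pi(E)\le\frac12\langle\bone_E,J\bone_E\rangle+o(1).
\end{equation}
Here and below, inner products and norms are those of $L^2(\pi)$, and $o(1)$ tends to zero in probability, uniformly in $E$.

\medskip

\noindent\textbf{Step 2.} Let $K$ be the positive part of the self-adjoint operator $J-\Pi$. As quadratic forms, $J\le K+\Pi$ and $K^2\le\lambda(J)^+K$. Let $\omega_i$ be independent symmetric signs. Then $\E\|J\omega\|^2=\E\sum_jJ_{Ij}^2\to0$. Since $\langle\omega,1\rangle=\langle J\omega,1\rangle+\langle\omega,1-r\rangle$, we also have $\sum_i\pi_i^2=\E\langle\omega,1\rangle^2\to0$. Consequently,
\begin{equation}\label{eq:small}
\max_i\pi_i\to0,\qquad\E\|K\omega\|\le\E\|(J-\Pi)\omega\|\to0.
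\end{equation}

Put $f_i(v)=(x+v-\theta_i)^+\bone_{\{\theta_i>x\}}$ for $v\in\RR$. These independent random functions are non-negative and $1$-Lipschitz, they vanish at $0$, and
\[
\E f_i(v)=\int_0^{v^+}\big(G(x+z)-G(x)\big)\dd z\le\frac{v^2}{2\lambda}.
\]
For a set $S$ of banks let $v^S=K\bone_S$. With maxima taken over all $S$,
\begin{equation}\label{eq:ulln}
\begin{split}
\E\max_S\Big|\sum_i\pi_i\big(f_i(v^S_i)-\E f_i(v^S_i)\big)\Big|
&\le2\,\E\max_S\Big|\sum_i\omega_i\pi_if_i(v^S_i)\Big|\\
&\le4\,\E\max_S|\langle\omega,K\bone_S\rangle|\le4\,\E\|K\omega\|.
\end{split}
\end{equation}
The first inequality is symmetrization \cite[Lemma 6.3]{LT}. The second is the contraction principle \cite[Theorem 4.12]{LT}: for a bounded set of vectors $s$ and $1$-Lipschitz functions $\phi_i$ vanishing at $0$, one has $\E\sup_s|\sum_i\omega_i\phi_i(s_i)|\le2\,\E\sup_s|\sum_i\omega_is_i|$. We apply it, conditionally on the thresholds, to $\phi_i(s)=\pi_if_i(s/\pi_i)$.

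\medskip

\noindent\textbf{Step 3.} For $i\in E$ we have $\theta_i-x\ge v^E_i-f_i(v^E_i)$. Hence, by \eqref{eq:small} and \eqref{eq:ulln},
\[
\sum_{i\in E}\pi_i(\theta_i-x)\ge\langle\bone_E,K\bone_E\rangle-\frac{\|K\bone_E\|^2}{2\lambda}-o(1)\ge\frac12\langle\bone_E,K\bone_E\rangle-o(1).
\]
Together with \eqref{eq:energy} and $J\le K+\Pi$, this gives
\[
\gamma\,\pi(E)\le\frac12\,\pi(E)^2+o(1)
\]
for all initial segments $E$ of $F$. Let $\eta\in(0,\gamma/2)$. If $\pi(F)\ge\eta$ and $n$ is large, then by \eqref{eq:small} some initial segment has $\pi(E)\in[\eta,\gamma]$. For this segment the error term is at least $\gamma\eta/2$. Thus $\pi(F)\to0$ in probability. \ep

\medskip

We now construct networks on which this bound is attained. Fix $m>0$, and let $g(z,z')$ be the Green function of $1-\partial_z^2$ on $(0,m)$ with zero boundary values. It is continuous and symmetric, $0\le g\le1$, and
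\[
h(z):=1-\int_0^mg(z,z')\dd z'=\frac{\cosh(z-m/2)}{\cosh(m/2)}.
\]
Divide $(0,m)$ into $N$ equal cells $C_i$ with midpoints $z_i$, and put
\[
\pi_i=\frac1N,\qquad Q_{ij}=\frac Nm\int_{C_i}\int_{C_j}g(z,z')\dd z'\dd z,\qquad h_i=1-\sum_jQ_{ij}.
\]
The matrix $Q$ is symmetric and $Q_{ij}\le m/N$. The number $h_i$ is the average of $h$ over $C_i$, so $\E h_I\le2/m$.

\begin{proposition}\label{prop:lower}
Let $N\to\infty$ with $m$ fixed. Let $D$ be random sets of banks and $u$ random vectors, independent of $I$, such that $\PP(\theta_I<u_I,\,I\notin D)\to0$.
\begin{enumerate}[(a)]
\item Let $\mu\in(0,1]$, $b\in[0,1]$, $c\ge0$, and let $x_*$ be the smallest maximizer of $\Psi(x)=\mu\int_0^xG(y)\dd y+cx-x^2/2$ on $[0,\mu b+c]$. If $u_I\gtrsim\mu(Q\bone_D)_I+\mu bh_I+c$, then $u_I\gtrsim x_*$.
\item If $\gamma>0$ and $u_I\gtrsim\lambda(Q\bone_D)_I+(1-\lambda)\pi(D)+\lambda h_I+\gamma$, then $u_I\gtrsim a+\gamma$.
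\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} (a) Define continuous functions on $[0,m]$ by $v^0=0$ and
\[
v^{j+1}(z)=\mu\int_0^mg(z,z')\,G(v^j(z')-)\dd z'+\mu bh(z)+c.
\]
We claim that $u_I\gtrsim v^j(z_I)$. This is clear for $j=0$. Assume it for $j$, and let $\chi_\eta(y)=(y/\eta-1)^+\wedge1$. Then $\bone_D(I)\gtrsim\chi_\eta(v^j(z_I)-\theta_I)$. By \eqref{eq:lln} and the convergence of Riemann sums,
\[
(Q\bone_D)_I\gtrsim\int_0^mg(z_I,z')\,\E\chi_\eta(v^j(z')-\theta)\dd z'.
\]
Letting $\eta\downarrow0$ gives the claim for $j+1$.

The functions $v^j$ increase and are bounded. By the left-continuity of $G(\cdot-)$ and the boundedness of $g$, they converge uniformly to a fixed point $v\ge0$ of the recursion. So $v'$ is Lipschitz, and
\[
v''=v-\mu G(v-)-c\quad\text{a.e.},\qquad v(0)=v(m)=\mu b+c.
\]
The function $\Psi$ is locally Lipschitz and differentiable outside a countable set, and $v'=0$ a.e.\ on the preimage of that set. Hence $(v')^2/2+\Psi(v)$ is constant. Let $x=\min v$, and suppose that $x<x_*$. Then the minimum is attained at an interior point, where $v'=0$, so the constant is $\Psi(x)$. Since $v$ takes the value $x_*$, we get $\Psi(x)\ge\Psi(x_*)$, contrary to the choice of $x_*$. Thus $v\ge x_*$.

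(b) The hypothesis of (a) holds with $\mu=\lambda$, $b=1$ and $c=c_0$. If it holds with $c=c_j$, then $u_I\gtrsim x(c_j)$, because $x(c_j)\le\lambda+c_j$. As $G$ is continuous at $x(c_j)$, the law of large numbers gives $\pi(D)\gtrsim G(x(c_j))$. So the hypothesis holds with $c=c_{j+1}$. We conclude by Lemma \ref{lem:level}. \ep

\section{Upper envelope of the losses}\label{sec:env}

Observe that $G^\ell_t$ is the distribution function of the threshold
\[
\theta^\ell_t=Y_t\,\bone_{\{\tau(\ell)\ge t\}}\ge0.
\]
The following proposition contains the ``only if'' part of Theorem \ref{thm:class}.

\begin{proposition}\label{prop:nec}
If a sequence of class $\lambda$ converges to $L$, then $L$ is a dissipative solution, and $L_t\le a_\lambda(G^L_t)$ for all $t\ge0$.
\end{proposition}

\noindent\textbf{Proof.} By monotonicity, $L_{t-}\lesssim\Lambda^I_t\lesssim L_t$ for all $t$. Lemma \ref{lem:hit}(b),(c) and \eqref{eq:lln} then give $L_t=(\Gamma L)_t$ for all but countably many $t$, hence for all $t$.

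Fix $t\ge0$. Let $t_n\downarrow t$ so slowly that $\Lambda^I_{t_n}\gtrsim L_t$, and put $D=\{i:\,\tau_i\le t_n\}$. By Lemma \ref{lem:hit}(b), $\PP(\tau_I\le s,\,\tau^I(L)\ge t)\to0$ for every $s<t$. By the continuity of $Y$, this implies \eqref{eq:hypU} for $\theta=\theta^L_t$. Proposition \ref{prop:upper} yields $L_t\le a_\lambda(G^L_t)$.

Lemma \ref{lem:hit}(b) also gives $\PP(I\in D,\,\tau^I(L)>t)\to0$, and $\{\tau(L)>t\}=\{\theta>L_t\}$. So \eqref{eq:hypU} remains true if we set $\theta=\infty$ on this event. The new distribution function is $G^L_t\wedge L_t$, and we obtain $L_t\le a_1(G^L_t\wedge L_t)$. By Lemma \ref{lem:level}, the right-hand side maximizes $x\mapsto\int_0^x(G^L_t(y)\wedge L_t-y)\dd y$. This function is strictly decreasing on $[L_t,\infty)$, so $L_t$ is a maximizer. That implies \eqref{eq:diss}. \ep

\medskip

We use two discretizations in time, which share the following form. Given $\delta>0$, functionals $Z_0,Z_1,\ldots$ of $Y$, and levels $a_0,a_1,\ldots\ge0$, set
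\begin{equation}\label{eq:scheme}
\kappa=\inf\{k\ge0:\,Z_k\le a_k\},\qquad\theta^{(k)}=Z_k^+\,\bone_{\{\kappa\ge k\}},\qquad\ell^\delta_t=a_{\lfloor t/\delta\rfloor}.
\end{equation}
The distribution function $G_k$ of $\theta^{(k)}$ involves only $a_0,\ldots,a_{k-1}$, so $a_k$ may be chosen recursively in terms of $G_k$. Note that $\{\theta^{(k)}\le a_k\}=\{\kappa\le k\}$. We write $\kappa^i$ for $\kappa$ computed from $Y^i$.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:env}(a)--(c). Step 1.} In \eqref{eq:scheme}, take
\[
Z_k=\min_{[k\delta,(k+1)\delta]}Y,\qquad a_k=a_\lambda(G_k).
\]
By Lemma \ref{lem:level}, $a_k=G_k(a_k)=\PP(\kappa\le k)$, so $\ell^\delta\in\LL$. By Helly's theorem, $\ell^\delta\to L$ for some $L\in\LL$ along a sequence $\delta\downarrow0$. We show that $\oL^\lambda:=L$ has the required properties.

For a sequence of class $\lambda$, we claim that
\[
\PP\big(\tau_I\le(k+1)\delta,\ \kappa^I>k\big)\to0,\qquad\Lambda^I_{(k+1)\delta}\lesssim a_k.
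\]
This is the conclusion of Proposition \ref{prop:upper} for $\theta=\theta^{(k)}$ and $t=(k+1)\delta$, so we only need to check \eqref{eq:hypU}. If $\kappa^I<k$, then $\theta_I=0$. If $k\delta\le\tau_I\le(k+1)\delta$, then $\theta_I\le(Y^I_{\tau_I})^+$. The remaining event $\{\tau_I<k\delta,\,\kappa^I\ge k\}$ is empty for $k=0$ and has vanishing probability by induction for $k\ge1$. This proves the claim. Thus $\Lambda^I_t\lesssim\ell^\delta_t$ for all $t$ and $\delta$. It follows that $\Lambda^I_t\lesssim L_t$ at the continuity points of $L$, and at all $t$ by monotonicity and right-continuity. With Lemma \ref{lem:min}, this is (a).

\medskip

\noindent\textbf{Step 2.} Fix $m,\gamma>0$ and consider, as $N\to\infty$, the networks
\begin{equation}\label{eq:worst}
J_{ij}=\lambda Q_{ij}+\frac{1-\lambda}N,\qquad\xi^i_t=\lambda h_i+3\gamma.
\end{equation}
Since $J-\Pi=\lambda(Q-\Pi)$, we have $\lambda(J)\le\lambda$. Fix $T$. Call a path \emph{bad} if it oscillates by more than $\gamma$ on some interval $[k\delta,(k+1)\delta]$ with $k\delta\le T$. Let $\delta$ be so small that $Y$ is bad with probability at most $\gamma$. We show by induction that
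\begin{equation}\label{eq:push}
\Lambda^I_{k\delta}\gtrsim a_k+2\gamma,\qquad k\delta\le T.
\end{equation}
Let $\theta=\theta^{(k)}$ and $u_i=\Lambda^i_{k\delta}-\gamma$, and let $D$ consist of the banks $i$ for which $\tau_i\le k\delta$ or $Y^i$ is bad. By \eqref{eq:lln}, $u_I\gtrsim(J\bone_D)_I+\lambda h_I+\gamma$. Suppose that $I\notin D$ and $\theta_I<u_I$. If $\kappa^I\ge k$, then $Y^I_{k\delta}\le\theta_I+\gamma<\Lambda^I_{k\delta}$, which is impossible. So $\kappa^I=j<k$, and $\Lambda^I_{j\delta}<Y^I_{j\delta}\le a_j+\gamma$. By the induction hypothesis this has vanishing probability. Proposition \ref{prop:lower}(b) now gives \eqref{eq:push}.

Letting $\delta\downarrow0$ and $T\to\infty$, we get $\Lambda^I_t\gtrsim L_{t-}$ for all $t>0$. By Lemma \ref{lem:hit}(c), we may therefore apply Proposition \ref{prop:lower}(b) once more, with $\theta=\theta^L_t$, $u_i=\Lambda^i_t$ and $D=\{i:\,\tau_i\le t\}$. Altogether, the networks \eqref{eq:worst} satisfy
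\begin{equation}\label{eq:push2}
\Lambda^I_t\gtrsim L_{t-}\vee a_\lambda(G^L_t),\qquad t\ge0.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} Enumerate a countable dense set of times that contains any prescribed $t_0\ge0$. Take $m=n$ and $\gamma=1/n$. Choose $N\ge n^2$ so large that, at each of the first $n$ times, the inequality in \eqref{eq:push2} fails by more than $1/n$ with probability at most $1/n$. The resulting sequence is of class $\lambda$ and satisfies \eqref{eq:push2} on the dense set. By (a), it converges to $L$, and $L_{t_0}\ge a_\lambda(G^L_{t_0})$. By Proposition \ref{prop:nec}, $L$ is a dissipative solution and the reverse inequality holds. This proves (b) and (c). \ep

\section{Realization of dissipative solutions}\label{sec:suff}

To realize a given dissipative solution $L$, we build networks whose losses cannot exceed $L$ and are bounded below by a barrier $\ell\le L$ with a stability property. The next proposition shows that such a barrier cannot lag behind $L$.

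\begin{proposition}\label{prop:comp}
Let $L$ be a solution that satisfies \eqref{eq:diss} for $t\le T$. Let $\ell\in\LL$ satisfy $\Gamma\ell\le\ell\le L$ and, for some $c\ge0$,
\begin{equation}\label{eq:stab}
\Phi_\ell(t,x)\le H_\ell(t)-c\,(x-\ell_t)^2,\qquad t\le T,\quad x\in[\ell_t,L_t].
\end{equation}
\begin{enumerate}[(a)]
\item The function $w=\Phi_\ell-\Phi_L$ satisfies $w(t,L_t)\le-c\,(L_t-\ell_t)^2$ for $t\le T$.
\item If $c>0$ and $L-\ell\ge c\,(L-\Gamma\ell)$, then $\ell=L$ on $[0,T]$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof. Step 1.} All times below lie in $[0,T]$. We first show that $\Delta=H_\ell-H_L$ is non-increasing. By Lemma \ref{lem:pot}(c), the non-atomic part of $\mathrm d\Delta$ is $(\Gamma\ell-\ell)\dd\ell^c\le0$. It remains to examine the jumps. Taking left limits in \eqref{eq:stab} gives
\begin{equation}\label{eq:stableft}
\Phi_\ell(t,x)\le H_\ell(t-),\qquad x\in[\ell_{t-},L_{t-}],
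\end{equation}
which is trivially true for $t=0$ as well. Since $\tau(L)\le\tau(\ell)$, we have $G^\ell_t\le G^L_t$. So $w(t,\cdot)$ is non-increasing on $[L_{t-},\infty)$, and
\begin{equation}\label{eq:wmono}
w(t,x)\le w(t,L_{t-})\le\Delta(t-),\qquad x\ge L_{t-}.
\end{equation}
If $\ell_t\le L_{t-}$, then $H_\ell(t)\le H_\ell(t-)$ by \eqref{eq:stableft}, and $H_L(t)\ge H_L(t-)$ by \eqref{eq:diss}. If $\ell_t>L_{t-}$, then \eqref{eq:diss} gives $H_L(t)\ge\Phi_L(t,\ell_t)$, so that $\Delta(t)\le w(t,\ell_t)\le\Delta(t-)$ by \eqref{eq:wmono}. In both cases $\Delta(t)\le\Delta(t-)$. As $\Delta(0-)=0$, we conclude that $\Delta\le0$. Part (a) now follows from \eqref{eq:stab} with $x=L_t$.

\medskip

\noindent\textbf{Step 2.} Put $q=L-\Gamma\ell\ge L-\ell$ and $\overline q_t=\sup_{s\le t}q_s$. We claim that
\begin{equation}\label{eq:wquad}
w(t,x)\le2\,\overline q_t^{\,2},\qquad x\in[0,L_t].
\end{equation}
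Let $s\le t$ be the first time at which $L\ge x$, and let $s'\in[s,\infty]$ be the first time at which $\ell\ge x$. Since $x\ge L_{s-}$, \eqref{eq:wmono} gives $w(s,x)\le0$. By Lemma \ref{lem:pot}(b), $\Phi_L(\cdot,x)$ is constant from time $s$ on, and $\Phi_\ell(\cdot,x)$ is constant from time $s'$ on. By continuity, it therefore suffices to bound $\Phi_\ell(r,x)-\Phi_\ell(s,x)$ for $r\in[s,t]$ with $r<s'$.

On $\{\tau(\ell)\le s\}$ the stopped process does not move after time $s$. On $\{\tau(\ell)>s\}$ we have $Y_{r\wedge\tau(\ell)}\ge\ell_s$, and $Y_{r\wedge\tau(\ell)}<x\le L_s$ forces $\tau(L)\le r$. Hence
\[
\Phi_\ell(r,x)-\Phi_\ell(s,x)\le(x-\ell_s)\,\PP\big(\tau(\ell)>s,\,\tau(L)\le r\big)=(x-\ell_s)(L_r-L_s+q_s).
\]
Here $x-\ell_s\le q_s$. Moreover, $\ell_r<x\le L_s$ gives $L_r-L_s\le q_r$. This proves \eqref{eq:wquad}.

\medskip

\noindent\textbf{Step 3.} Under the assumptions of (b), suppose that $\ell=L$ on $[0,t_0)$ for some $t_0\in[0,T]$. Then $w(t_0,\cdot)=0$, so $\ell_{t_0}=L_{t_0}=:x_0$ by (a). It remains to show that, if $t_0<T$, then $\ell=L$ on a right neighborhood of $t_0$. This is clear if $x_0=1$. Otherwise, choose $t_1\in(t_0,T]$ with $L_{t_1}<1$, and $\beta>2\max_{[0,L_{t_1}]}k$. For $t\in[t_0,t_1]$ and $x=L_t$, consider the convex function
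\[
\phi(y)=\frac{e^{\beta(x-y)^+}-1}\beta=(x-y)^++\beta\int_0^xe^{\beta(x-z)}(z-y)^+\dd z,\qquad y\ge0.
\]
It vanishes for $y\ge x$, and $\phi'\le0\le\frac12\phi''+k\phi'$ for $y<x$. By Assumption \ref{ass} and the It\^o--Tanaka formula, $\phi(Y_{\cdot\wedge\tau(\ell)})$ is a bounded submartingale. Optional sampling at $t\wedge\tau(L)$ gives
\[
0\le w(t,L_t)+\beta\int_0^{L_t}e^{\beta(L_t-z)}\,w(t,z)\dd z.
\]
For $z\le x_0$ we have $w(t,z)=w(t_0,z)=0$, by Lemma \ref{lem:pot}(b). Using (a), $L-\ell\ge cq$ and \eqref{eq:wquad}, we obtain
\[
c^3q_t^2\le2\beta e^\beta\,(L_t-x_0)\,\overline q_t^{\,2}.
\]
The right-hand side is non-decreasing in $t$, and $q=0$ on $[0,t_0]$, so $q_t$ may be replaced by $\overline q_t$ on the left. Since $L_t\to x_0$ as $t\downarrow t_0$, it follows that $\overline q_t=0$ for $t$ close to $t_0$. \ep

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:class}. Step 1.} By Proposition \ref{prop:nec}, we only need to realize a given dissipative solution $L$. Fix $m>0$ and $\eps\in(0,1/2)$, and consider the networks
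\begin{equation}\label{eq:real}
J=(1-\eps)\,Q,\qquad\xi^i_t=(1-r_i)L_t-N^{-1/4},
\end{equation}
for which $1-r_i=\eps+(1-\eps)h_i$. We show that they converge to $L$ as $N\to\infty$. Taking $m=n$, $\eps=1/(n+2)$ and $N$ sufficiently large, as in Step 3 of the proof of Theorem \ref{thm:env}, then produces a diversified sequence with the same limit.

The times $\tau^j(L)$ are independent with distribution function $L$. We claim that, with probability tending to one,
\begin{equation}\label{eq:super}
\xi^i_t+\sum_jJ_{ij}\bone_{\{\tau^j(L)\le t\}}\le L_t\quad\text{for all $i$ and $t$}.
\end{equation}
To see this, represent the indicators as $\bone_{\{U_j\le L_t\}}$, with $U_j$ independent and uniform on $(0,1)$. By Hoeffding's inequality, $\sum_jJ_{ij}(\bone_{\{U_j\le p\}}-p)$ exceeds $N^{-1/4}/2$ with probability at most $\exp(-\sqrt N/(2m))$. A union bound over $i$ and $p\in\{1/N,2/N,\ldots,1\}$, together with monotonicity in $p$, gives the claim. On the event \eqref{eq:super}, induction along $\prec$ in \eqref{eq:order} shows that $\tau_i\ge\tau^i(L)$ for all $i$. Hence $\Lambda^i\le L$ for all $i$.

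\medskip

\noindent\textbf{Step 2.} For the lower bound we use \eqref{eq:scheme} with $Z_k=Y_{k\delta}$, and with $a_k$ the smallest maximizer of
\[
[0,L_{k\delta}]\ni x\mapsto(1-\eps)\int_0^xG_k(y)\dd y+\eps L_{k\delta}\,x-\frac{x^2}2.
\]
Since $a_j\le L_{j\delta}$, we have $G_k(L_{k\delta})\le\PP(\tau(L)\le k\delta)=L_{k\delta}$. So the right derivative of the above expression at $a_k$ is non-positive, even if $a_k=L_{k\delta}$. The left derivative is non-negative if $a_k>0$. Thus, in all cases,
\[
(1-\eps)\,G_k(a_k)+\eps L_{k\delta}\le a_k\le(1-\eps)\,G_k(a_k-)+\eps L_{k\delta}.
\]
It follows that
\begin{equation}\label{eq:disc}
a_k=(1-\eps)\,\PP(\kappa\le k)+\eps L_{k\delta},\qquad Y_{k\delta}<a_k\ \text{ a.s.\ on }\{\kappa=k\}.
\end{equation}
In particular, $\ell^\delta\in\LL$.

We show by induction that $\Lambda^I_{k\delta}\gtrsim a_k$. Let $\theta=\theta^{(k)}$, $u_i=\Lambda^i_{k\delta}$ and $D=\{i:\,\tau_i\le k\delta\}$. If $\kappa^I\ge k$ and $\theta_I<u_I$, then $I\in D$. By \eqref{eq:disc} and the induction hypothesis, $\PP(\kappa^I<k,\,I\notin D)\to0$. So Proposition \ref{prop:lower}(a) applies with $\mu=1-\eps$, $b=L_{k\delta}$ and $c=\eps L_{k\delta}$, and completes the induction.

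\medskip

\noindent\textbf{Step 3.} Let $\ell^\delta\to\ell\in\LL$ along a sequence $\delta\downarrow0$. Then $\ell\le L$, and $\Lambda^I_t\gtrsim\ell_t$ at the continuity points $t>0$ of $\ell$. By Lemma \ref{lem:hit}(a), $\delta\kappa\to\tau(\ell)$ almost surely. Hence \eqref{eq:disc} gives
\[
\ell=(1-\eps)\,\Gamma\ell+\eps L.
\]
As $\Gamma\ell\le\Gamma L=L$, we have $\Gamma\ell\le\ell$ and $L-\ell=(1-\eps)(L-\Gamma\ell)$. For all but countably many $t$, we have $\theta^{(\lfloor t/\delta\rfloor)}\to\theta^\ell_t$ almost surely, and $\ell$ and $L$ are continuous at $t$. Since $\int_0^xG_k(y)\dd y=\E(x-\theta^{(k)})^+$, the maximizing property of $a_k$ passes to the limit for such $t$. For $x\in[\ell_t,L_t]$ it yields
\[
(1-\eps)\big(\Phi_\ell(t,x)-H_\ell(t)\big)\le\frac\eps2\big((L_t-x)^2-(L_t-\ell_t)^2\big)\le-\frac\eps2\,(x-\ell_t)^2.
\]
By right-continuity this holds for all $t$. Proposition \ref{prop:comp}(b), with $c=\eps/2$, shows that $\ell=L$. Together with Step 1, this proves that the networks \eqref{eq:real} converge to $L$. \ep

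\medskip

\noindent\textbf{End of the proof of Theorem \ref{thm:env}.} By Theorem \ref{thm:class} and part (a), every dissipative solution is at most $\oL$. By part (c), Lemma \ref{lem:level} and \eqref{eq:record},
\begin{equation}\label{eq:global}
H_{\oL}(t)=\max_{x\in\RR}\Phi_{\oL}(t,x),\qquad t\ge0.
\end{equation}
The maximum is attained in $[0,1]$, so it is continuous in $t$. Thus $H_{\oL}(t)=H_{\oL}(t-)$ for $t>0$, which is \eqref{eq:maxwell}. \ep

\section{Time of the first systemic event}\label{sec:first}

\noindent\textbf{Proof of Theorem \ref{thm:crit}.} Write $L=\oL^\lambda$ and $G_t=G^{\uL}_t$. By Lemma \ref{lem:pot}(a),
\begin{equation}\label{eq:rho}
\rho(t,y)\,\frac{y^2}2=\int_0^y\big(G_t(\uL_t+z)-\uL_t\big)\dd z=\Phi_{\uL}(t,\uL_t+y)-H_{\uL}(t)+\frac{y^2}2.
\end{equation}
Suppose that $L$ and $\uL$ differ somewhere on $[0,T]$, and let $t_0=\inf\{t:\,L_t\ne\uL_t\}$. We claim that $L_{t_0}>\uL_{t_0}$, so that $L$ jumps at $t_0$. Otherwise $t_0<T$, and $L-\uL\le\eta$ on $[0,t_1]$ for some $t_1\in(t_0,T]$. By \eqref{eq:subcrit} and \eqref{eq:rho}, Proposition \ref{prop:comp}(b) applies to $\ell=\uL$ on $[0,t_1]$, and contradicts the definition of $t_0$.

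Let $\lambda\rho^*>1$. If $L=\uL$ on $[0,T]$, then Theorem \ref{thm:env}(c) and the right-continuity of $G_t$ give $\lambda R_{G_t}(\uL_t)\le1$ for all $t\le T$. By \eqref{eq:rho} this means $\lambda\rho^*\le1$. Hence the two solutions differ, and $L$ jumps in $[0,T]$.

Let $\lambda\rho^*<1$, and suppose that the two solutions differ on $[0,T]$. Put $G=G_{t_0}=G^L_{t_0}$ and $a=\uL_{t_0}$. For $\gamma>0$, let $y_\gamma$ maximize
\[
[0,\eta]\ni y\mapsto\int_0^y\big(G(a+z)-a-z+\gamma\big)\dd z.
\]
Then $y_\gamma>0$, and $y_\gamma\to0$ as $\gamma\downarrow0$ by \eqref{eq:subcrit}. For small $\gamma$, the point $x=a+y_\gamma$ therefore satisfies $G(x)=x-\gamma$. By maximality, $\int_0^y(G(x+z)-G(x))\dd z\le y^2/2$ for $y\le\eta/2$. For $y>\eta/2$ the same integral is at most $\rho^*(y+y_\gamma)^2/2$, which is at most $y^2/(2\lambda)$ when $\gamma$ is small. So $\lambda R_G(x)\le1$. Letting $\gamma\downarrow0$, we find $L_{t_0}=a_\lambda(G)\le a$, contrary to the claim above. \ep

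\medskip

For the rest of the paper, $Y=Y_0+\sigma B$. For $\ell\in\LL$ and $\tau=\tau(\ell)$, let $U_\ell(t,x)=\E(x-Y_{t\wedge\tau})^+$. We record three facts.

First, $(x-Y_{\cdot\wedge\tau})^+$ is a bounded submartingale, so $\Phi_\ell$ is non-decreasing in $t$. More precisely,
\begin{equation}\label{eq:jensen}
\E\big[(x-Y_{t\wedge\tau})^+\,\big|\,\mathcal F_s\big]>(x-Y_s)^+\quad\text{on }\{\tau>s\},\quad\text{if }s<t\text{ and }x>\ell_s.
\end{equation}
Indeed, given $Y_s=y>\ell_s$, choose $s'\in(s,t]$ and $z$ with $\ell_{s'}<z<x\wedge y$. Stop $Y$ at time $s'$ or when it reaches $z$, whichever comes first. This happens before $\tau$, and the stopped value lies on either side of $x$ with positive probability. So Jensen's inequality is strict.

Second, $U_\ell$ solves $\partial_tU=\frac{\sigma^2}2\partial_x^2U$ in the open set $\{t>0,\,x>\ell_t\}$. To see this, let $f\in C_c^\infty((\ell_s,\infty))$ and apply It\^o's formula to $y\mapsto\int f(x)(x-y)^+\dd x$. For $t<s$ this gives
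\[
\frac{\mathrm d}{\mathrm dt}\int fU_\ell\dd x=\frac{\sigma^2}2\,\E\big[f(Y_t)\bone_{\{\tau>t\}}\big]=\frac{\sigma^2}2\,\E f(Y_{t\wedge\tau})=\frac{\sigma^2}2\int f''U_\ell\dd x.
\]
By interior regularity for the heat equation, $U_\ell$ is smooth in that set and analytic in $x$.

Third, the strong Markov property and optional sampling give
\begin{equation}\label{eq:subcal}
\E\,U_\ell(t-r,x+\sigma B_r)=\E\big(x-Y_{((t-r)\wedge\tau)+r}\big)^+\ge U_\ell(t,x),\qquad0\le r\le t.
\end{equation}

Theorem \ref{thm:stefan} rests on the next three lemmas.

\begin{lemma}\label{lem:verif}
Let $L$ be a solution and $T\in(0,\infty]$. If $H_L(t)=\max_x\Phi_L(t,x)$ for all $t<T$, then $L_t=\max\{x:\,W(t,x)=0\}$ for all $t<T$.
\end{lemma}

\begin{lemma}\label{lem:cont}
Every solution $L$ agrees with $\uL$ on $[0,t_{sys}(L))$.
\end{lemma}

\begin{lemma}\label{lem:strict}
If $\uL$ jumps at a time $t>0$, then $H_{\uL}(t)>H_{\uL}(t-)$.
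\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:verif}.} On $[0,T)$ the function $H_L$ is continuous. By Lemma \ref{lem:pot}(c) it is constant, and equal to $\max\varphi$. So $V=\max\varphi-\Phi_L$ satisfies $V\ge0$ and $V(t,L_t)=0$ for $t<T$, and $V(0,\cdot)=\psi$. Fix $t<T$ and $x\in\RR$. By \eqref{eq:subcal}, the process
\[
S_r=V(t-r,x+\sigma B_r)-\sigma^2r/2,\qquad r\in[0,t],
\]
is a continuous supermartingale, and $\sup_r|S_r|$ is integrable. Optional sampling gives $V(t,x)\ge W(t,x)$. Taking $\vartheta=0$ shows that $W\ge0$. Hence $W(t,L_t)=0$.

Now let $x>L_t$ and $\vartheta=t\wedge\inf\{r\le t:\,x+\sigma B_r\le L_{t-r}\}$. By the heat equation, $S$ is a martingale up to time $\vartheta$. Since $r\mapsto L_{t-r}$ is left-continuous and non-increasing, $x+\sigma B_\vartheta=L_{t-\vartheta}$ on $\{\vartheta<t\}$, and $V$ vanishes there. Hence $V(t,x)=\E S_\vartheta\le W(t,x)$. It remains to see that $V(t,x)>0$. If $L_t<1$, then \eqref{eq:jensen} gives $V(t,x)>V(t',x)\ge0$ for $t'\in(t,T)$. If $L_t=1$, then $V(t,x)=(x-1)^2/2$. \ep

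\medskip

\noindent\textbf{Proof of Lemma \ref{lem:cont}.} Let $\ell=\uL$ and $0<T<t_{sys}(L)$. Then $\ell_0=L_0=0$. The function $v(t,x)=\PP(Y_{t\wedge\tau(\ell)}\le x)-x$ is upper semicontinuous, and it solves the heat equation in $\{t>0,\,x>\ell_t\}$, where it equals $\partial_xU_\ell-x$. Moreover, $v(t,\ell_t)=0$ and $v(t,L_t)\le G^L_t(L_t)-L_t=0$. Let $t\le T$ and $\ell_t<x<L_t$. As in the previous proof, the path $r\mapsto(t-r,x+\sigma B_r)$ leaves the region between $\ell$ and $L$ at a point of the form $(s,\ell_s)$ or $(s,L_s)$. It does so at the latest when $r=t$. Until then, $v$ evaluated along the path is a bounded martingale, so $v(t,x)\le0$.

Thus \eqref{eq:stab} holds with $c=0$, and Proposition \ref{prop:comp}(a) gives $w(T,L_T)\le0$. Suppose that $\ell_s<L_s$ for some $s<T$, and let $S_r=(L_T-Y_{r\wedge\tau(\ell)})^+$. By optional sampling and \eqref{eq:jensen},
\[
w(T,L_T)=\E\big[S_T-S_{T\wedge\tau(L)}\big]\ge\E\big[(S_T-S_s)\,\bone_{\{\tau(L)\le s<\tau(\ell)\}}\big]>0,
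\]
because the last event has probability $L_s-\ell_s>0$. This contradiction proves the lemma. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:strict}.} Let $a=\uL_{t-}$. By Lemma \ref{lem:min}, $\Phi_{\uL}(t,\cdot)$ is non-decreasing on $[a,\uL_t]$. It coincides with $\Phi_{\uL\wedge a}(t,\cdot)$, so it is analytic on $(a,\infty)$. As it tends to $-\infty$, it is not constant on any subinterval. \ep

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:stefan}.} Part (a) follows from \eqref{eq:global} and Lemma \ref{lem:verif}.

By Theorems \ref{thm:class} and \ref{thm:env}, all diversified sequences have the same limit if and only if $\uL=\oL$. If $\uL$ jumps at a positive time, then $\uL\ne\oL$ by Lemma \ref{lem:strict} and \eqref{eq:maxwell}. If it does not, then $H_{\uL}$ is constant on $[0,\infty)$. Since $Y$ hits zero almost surely, $\uL_s\to1$ as $s\to\infty$. For $x<1$ and large $s$, \eqref{eq:record} therefore gives $\Phi_{\uL}(t,x)\le\Phi_{\uL}(s,x)\le H_{\uL}(t)$. This bound extends to $x\ge1$, where $\Phi_{\uL}(t,\cdot)$ is non-increasing. By Lemma \ref{lem:verif} and (a), $\uL=\oL$. This proves (b).

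For (c), write $t_1=t_{sys}(\oL)$ and $t_2=t_{sys}(\uL)$. By Lemma \ref{lem:cont}, $t_{sys}(L)\le t_2$ for every solution $L$, and $\uL=\oL$ on $[0,t_1)$. Every dissipative solution lies between $\uL$ and $\oL$, so it has $t_{sys}\in[t_1,t_2]$. If $t_2=\infty$, then $t_1=\infty$ by (b). Suppose that $t_1=t_2>0$ is a jump time of $\uL$. At this time the two solutions have the same potential and the same left limit. Lemma \ref{lem:strict} then gives $\max_x\Phi_{\oL}(t_1,x)>H_{\oL}(t_1-)$, which contradicts \eqref{eq:global} and \eqref{eq:maxwell}.

It remains to realize a given $t\in(t_1,t_2)$. We have $H_{\uL}=0$ on $[0,t]$. If $\Phi_{\uL}(t,\cdot)\le0$, the same would hold at all earlier times. Lemma \ref{lem:verif} would then give $\uL=\oL$ on $[0,t)$, contrary to $t_1<t<t_2$. Hence the function $x\mapsto\int_0^x(G^{\uL}_t(y)-y)\dd y$, which is non-decreasing on $[0,\uL_t]$, has all its maximizers in $(\uL_t,\infty)$. Let $\widetilde L$ be the largest dissipative solution for the process
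\[
\widetilde Y_r=\theta^{\uL}_t+\sigma(B_{t+r}-B_t),\qquad r\ge0.
\]
By Theorem \ref{thm:env}(c) and Lemma \ref{lem:level}, $\widetilde L_0>\uL_t$. Define $L=\uL$ on $[0,t)$ and $L_{t+r}=\widetilde L_r$. On $\{\tau(\uL)<t\}$ the process $\widetilde Y$ starts from $0$ and defaults at once, and on the complement $\widetilde Y=Y_{t+\cdot}$. So $L$ is a solution, and $G^L_{t+r}$ equals the corresponding function for $\widetilde Y$ and $\widetilde L$ at time $r$. Hence $L$ is dissipative and $t_{sys}(L)=t$. Theorem \ref{thm:class} completes the proof. \ep

\end{document}
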